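# Induced versus direct interactions of two bosonic impurities in a Fermi sea: Rigorous bounds on the binding threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when the attraction mediated by a one-dimensional Fermi sea overcomes the direct repulsion $g_{BB}$ of two bosonic impurities in a mass-balanced mixture. We work in the thermodynamic limit and away from integrability. For every impurity-medium coupling $g\neq0$ we prove that the impurities bind if $g_{BB}<g\sin2\theta/(2\theta+\sin2\theta)$, where $\cot\theta=g/2k_F$, and we bound their binding energy explicitly. For $g>0$ we prove that they do not bind if $g_{BB}\ge g/2$. The two bounds meet at strong repulsion. At weak coupling of either sign, matching upper and lower bounds give the binding energy $(g^2/\pi k_F-g_{BB})^2/4$ to leading order. All results follow from one determinant, which solves the many-body Schrödinger equation everywhere except at impurity-impurity contact.

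## I. INTRODUCTION

Impurities in a quantum gas deform their host and thereby interact with each other. Mukherjee, Mistakidis, Majumder and Schmelcher [1] simulated two bosons immersed in six trapped fermions. They found an induced attraction for either sign of the impurity-medium coupling. In their ground states it prevailed over a direct repulsion only when that coupling was attractive. This raises the question of how much direct repulsion a macroscopic Fermi sea can overcome.

Answers are available in special regimes. A single impurity is exactly solvable [2], as is the mixture with equal masses and equal couplings [3,4]. In the closest earlier work, Huber, Hammer and Volosniev [5] solved the two-impurity Bethe equations numerically and found no bound state at $g_{BB}=g>0$. Their effective two-body model predicts the weak-coupling threshold $g^2/\pi k_F$ and the corresponding binding energy. To first order in the inverse couplings, the mixture is an XXZ chain, which turns ferromagnetic at $g=2g_{BB}$ [6]. Mediated pair potentials have also been derived for the dynamics in a dense Fermi gas [7], and pairing has been studied on lattices [8] and with three-body forces [9]. To our knowledge, no controlled bounds on the threshold are available at general coupling.

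Here we obtain such bounds for the full many-body Hamiltonian. A closed formula guarantees binding at every coupling of either sign. It is asymptotically exact at strong repulsion, and it gives the exact leading binding energy at weak coupling. In particular, a sufficiently *repulsive* medium overcomes any fixed direct repulsion.

Section II introduces the model, the determinant and its pair distribution. Section III states the results and proves the criteria for binding and for its absence. Section IV treats weak coupling, and Sec. V concludes. Two appendices supply the one-body calculations.

## II. THEORETICAL BACKGROUND

### A. Setup and Hamiltonian

We consider $N$ spin-polarized fermions at $y_j$ and two bosons at $x_1,x_2$ on a ring of length $L$. With $\hbar=M_B=M_F=1$ and $\partial_i=\partial/\partial x_i$,

$$H=-\frac12\sum_j\partial_{y_j}^2-\frac12\sum_i\partial_i^2+g\sum_{i,j}\delta(y_j-x_i)+g_{BB}\,\delta(x_1-x_2). \tag{1}$$

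We write $\gamma=g/2\ne0$, $r=x_2-x_1$ and $k_F=\pi N/L$. We take $N$ even and the fermions antiperiodic, so that the free sea is a closed shell. A boost shows that periodic conditions would change the ground-state energies by $O(1/L)$.

On the sector $y_1<\dots<y_N<y_1+L$, wavefunctions are invariant under the cyclic shift of the fermions and vanish when two fermions meet. By the Perron-Frobenius theorem, the ground state is unique, positive on this sector and translation invariant.

Let $E_n$ be the ground-state energy with $n$ bosons. Limits are taken as $L\to\infty$ at fixed $k_F$ and couplings, and $L$ is always assumed large. McGuire's result for one impurity [2] is

$$E_1-E_0\to\varepsilon_P=\frac2\pi\int_0^{k_F}k\arctan\frac{\gamma}{k}\,dk-\gamma^2\,\Theta(-\gamma), \tag{2}$$

with $\Theta$ the step function. The binding energy $E_b$ denotes any limit point of $2E_1-E_0-E_2$.

### B. Variational wavefunction ansatz

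Our ansatz builds on the determinant form of the one-impurity solution [2,10] and on Gaudin's representation of Bethe states by differential operators [11]. It amounts to giving both impurities zero spin rapidity and giving up the matching condition between them. Define

$$\Delta(k)=(\gamma+ik)^2e^{ikL}+(\gamma-ik)^2,\qquad Z(k)=kL+4\arctan(k/\gamma). \tag{3}$$

The zeros of $\Delta$ come in pairs $\pm k$, and the real ones obey $Z(k)\in2\pi(\mathbb Z+\frac12)$. For $\gamma<0$ there are also four complex zeros close to $\pm i\gamma$ (Appendix A). Let $\mathcal S$ be the $N+2$ zeros with the smallest $|\mathrm{Re}\,k|$. Let $\mathcal V$ be the space of real linear combinations of $e_k(y)=e^{iky}$, $k\in\mathcal S$.

For $F\in\mathcal V$ and $0<r<L$, put $v_1=F'-\gamma F$, $v_2=F'+\gamma F$, and

$$l_iF=v_i(x_i),\qquad 
G_F=\begin{cases}(\partial^2-\gamma^2)F,&x_1<y<x_2,\\ (\partial+\gamma)^2F,&x_2<y<x_1+L.\end{cases} \tag{4}$$

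We extend $G_F$ antiperiodically. Since $\Delta(k)=0$, it equals $(\partial-\gamma)^2F$ just to the left of $x_1$. Thus $G_F=v_i'\pm\gamma v_i$ to the right and left of either boson. The ansatz is

$$\Psi_*=\det\big[\,l_1,\ l_2,\ G(y_1),\dots,G(y_N)\,\big], \tag{5}$$

where each row is a linear functional on $\mathcal V$, evaluated on a fixed basis.

Away from contacts, $\Psi_*$ solves the free Schrödinger equation with energy $E_*=\frac12\sum_{k\in\mathcal S}k^2$. Appendix A shows that

$$E_*-E_0\to2\varepsilon_P . \tag{6}$$

The binding energy is therefore a limit point of $E_*-E_2$.

Near $y_j=x_i$, the two rows involved form the wedge product $v_i(x_i)\wedge[v_i'\pm\gamma v_i](y_j)$. At contact it equals $v_i\wedge v_i'$ on both sides, and its derivative $\partial_{y_j}-\partial_i$ jumps by $4\gamma\,v_i\wedge v_i'$. This is exactly the matching condition for $g\delta(y_j-x_i)$.

The relabeling $(x_1,x_2)\to(x_2,x_1+L)$ replaces the rows $(l_1,l_2,G)$ by $(l_2,-l_1,G)$ composed with $U=(\partial-\gamma)/(\partial+\gamma)$. The symmetry $k\to-k$ gives $\det U=1$. Hence $\Psi_*$ is a continuous, symmetric function of the bosons on the ring.

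Only the boson-boson condition fails. At $x_1=x_2=0$, approached from $r>0$, expanding the first two rows gives

$$\Psi_*=-2\gamma\chi,\qquad(\partial_2-\partial_1)\Psi_*=\gamma\Psi_*+2\chi_1, \tag{7}$$

where

$$\chi=\det[F(0),F'(0),G(y_1),\dots],\qquad\chi_1=\det[F'(0),F''(0),G(y_1),\dots].$$

For any real $\Phi$ of finite kinetic energy, Green's identity then reads

$$\langle\Phi,(H-E_*)\Psi_*\rangle=\int_{x_1=x_2}\Phi\,\big[g_{BB}\Psi_*-(\partial_2-\partial_1)\Psi_*\big]. \tag{8}$$

### C. Observables and analysis

The pair distribution $\rho(r)=\int\Psi_*^2\,d^Ny$ can be computed exactly. Introduce on $\mathcal V$ the symmetric bilinear form

$$B(F,\tilde F)=\int G_FG_{\tilde F}\,dy+2\gamma\sum_i l_iF\;l_i\tilde F. \tag{9}$$

The product $G_FG_{\tilde F}$ jumps by $2\gamma(v_i\tilde v_i)'$ at $x_i$, so $B(F',\tilde F)=-B(F,\tilde F')$. Consequently, $B(e_k,e_q)$ vanishes unless $q=-k$, and

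$$B_k\equiv B(e_k,e_{-k})=(\gamma^2+k^2)^2Z'(k).$$

In particular, $B$ does not depend on the boson positions. The $2\times2$ matrix $K_{ij}=B^{-1}(l_i,l_j)$ has entries $K_{11}=K_{22}=S_0$ and $K_{12}=-S(r)$, where

$$S_0=\sum_{k\in\mathcal S}\frac1{(\gamma^2+k^2)Z'(k)},\qquad S(r)=\sum_{k\in\mathcal S}\frac{e^{ikr}}{(\gamma-ik)^2Z'(k)}. \tag{10}$$

The Gram matrix of the functions $G_F$ is $B-2\gamma\sum_il_i\otimes l_i$. By the Cauchy-Binet formula, $\rho$ is proportional to the coefficient of $t^2$ in $\det[B+(t-2\gamma)\sum_il_i\otimes l_i]$. This coefficient is $\det B\,\det K$. After normalizing $\Psi_*$,

$$\rho(r)=1-S(r)^2/S_0^2 . \tag{11}$$

Let $\theta\in(0,\pi)$ satisfy $\cot\theta=\gamma/k_F$. Appendix A gives

$$S_0\to\frac{\theta}{\pi\gamma},\qquad\sigma_L\equiv\frac{S(0)}{S_0}\to\sigma\equiv\frac{\sin2\theta}{2\theta}. \tag{12}$$

Since $|\sigma|<1$, we have $\rho(0)>0$, so the normalization in Eq. (11) has the correct sign. Finally, symmetrizing Eq. (10) in $k$ gives $S'(0)=\gamma[S(0)-S_0]$. Therefore

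$$g_L\equiv\frac{\rho'(0)}{\rho(0)}=\frac{g\sigma_L}{1+\sigma_L}\ \longrightarrow\ g_*\equiv\frac{g\sin2\theta}{2\theta+\sin2\theta}. \tag{13}$$

The coupling $g_*$ is positive for both signs of $g$.

## III. COMPETITION OF INDUCED AND DIRECT INTERACTIONS

### A. Bounds on the binding energy

**Result 1.** For all couplings, $E_b\ge0$. For every $g\neq0$ and $g_{BB}<g_*$,

$$E_b\ge\tfrac14(1-\sigma^2)^2(g_*-g_{BB})^2>0. \tag{14}$$

**Result 2.** If $g>0$ and $g_{BB}\ge g/2$, then $E_b=0$.

**Result 3.** There are constants $c,C>0$ such that, for $0<|g|\le ck_F$ and every real $g_{BB}$,

$$E_b\le\frac14\Big(1+C\sqrt{|g|/k_F}\Big)\Big(g_*+\frac{C|g|^{5/2}}{k_F^{3/2}}-g_{BB}\Big)_+^2+Ck_F^2\,e^{-ck_F/|g|}, \tag{15}$$

where $(z)_+=\max(z,0)$.

Let $g_c$ be the supremum of those $g_{BB}$ for which every limit point $E_b$ is positive. For $g>0$, Results 1 and 2 give

$$g_*\le g_c\le\frac g2,\qquad g_*=\frac g2-\frac{2k_F^2}{3g}+O(g^{-3})\quad(g\to\infty). \tag{16}$$

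The spin-chain value [6] is thus an upper bound at every density, and it is approached with an error $O(k_F^2/g)$.

For $g\to0$ of either sign, $\sigma\to0$ and $g_*\sim g^2/\pi k_F$. Setting $g_{BB}=sg^2$, Results 1 and 3 yield

$$\lim_{g\to0}\frac{E_b}{g^4}=\frac14\Big(\frac1{\pi k_F}-s\Big)_+^2 . \tag{17}$$

This derives the leading prediction of the effective model of Ref. [5] from Eq. (1).

As an illustration, take the central Fermi momentum $k_F\approx1.1$ of the setup in Ref. [1]. At $g=3$, Eq. (16) gives $1.29\lesssim g_c\le1.5$, so the uniform gas binds the impurities at $g_{BB}=1$. At these couplings, Ref. [1] regarded the direct interaction as dominant because the pair density retained a dip at contact. The two findings are compatible, since the cusp condition produces such a dip for every $g_{BB}>0$.

### B. Formation of a bound pair

To prove Result 1, take the trial state $f(r)\Psi_*$ with $f(L-r)=f(r)$. Inserting $\Phi=f^2\Psi_*$ in Eq. (8) gives

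$$E_2-E_*\le\frac{\int_0^L\rho f'^2\,dr+(g_{BB}-g_L)\rho(0)f(0)^2}{\int_0^L\rho f^2\,dr}. \tag{18}$$

The thermodynamic limit of $S(r)$ vanishes as $r\to\infty$ (Appendix A), so $\int_0^L\rho\,dr\to\infty$ by Fatou's lemma. The choice $f=1$ then proves $E_b\ge0$.

For $g_{BB}<g_L$, set

$$\kappa=\tfrac12(g_L-g_{BB})\rho(0),\qquad f=e^{-\kappa\min(r,L-r)}.$$

Because $\rho\le1$, the denominator in Eq. (18) is at most $1/\kappa$. The right-hand side is therefore at most $\kappa^2-2\kappa^2=-\kappa^2$. Equations (11)–(13) now give Eq. (14). ∎

### C. Absence of binding

Let $\gamma>0$. We show that $\Psi_*$ has a fixed sign and that its logarithmic derivative at boson contact never exceeds $\gamma$.

**Counting sign changes.** This step adapts the classical Sturm-Hurwitz argument. Let $\hat G_F=-G_F$ between $x_1$ and $x_2$, and $\hat G_F=G_F$ on the rest of the period. Treat $x_i^-$ and $x_i^+$ as distinct ordered points. With $\hat v_1=-v_1$ and $\hat v_2=v_2$,

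$$\hat G_F(x_i^\pm)=(\gamma\hat v_i\pm\hat v_i')(x_i).$$

For $F\neq0$, let $V(F)$ be the largest odd $m$ for which $\hat G_F$ alternates in sign at some points $t_1<\dots<t_m<t_1+L$. By antiperiodicity, the alternation continues at $t_{m+1}=t_1+L$.

Suppose that $\hat G_F$ rises between $t_j$ and $t_{j+1}$. Then either its derivative $\hat G_{F'}$ is positive somewhere in between, or it jumps upward at a boson. In the second case $\hat v_i'(x_i)>0$, and so

$$\hat G_{F'}(x_i^+)+\hat G_{F'}(x_i^-)=2\gamma\hat v_i'(x_i)>0 .$$

In both cases $\hat G_{F'}$ is positive somewhere in $[t_j,t_{j+1}]$. The same holds with reversed signs, and therefore $V(F')\ge V(F)$.

For large $n$, the derivative $F^{(4n)}$ is the real part of a sum dominated by one exponential $e_k$, with $0<Z(k)\le\pi(N+1)$. The associated complex function $\hat G$ has no zeros. Its phase increases, jumps by an angle in $(0,\pi)$ at each boson, and gains $Z(k)$ per period. It follows that

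$$V(F)\le V(F^{(4n)})\le N+1 .$$

No $\hat G_F$ can thus alternate at $N+3$ points of one period.

**Positivity.** We use the Gantmacher-Krein theorem [12]: if every vector of an $n$-dimensional subspace of $\mathbb R^m$ has at most $n-1$ sign changes, then all nonzero maximal minors of a basis matrix have the same sign. Consequently, all nonzero determinants $\det[\hat G(t_1),\dots,\hat G(t_{N+2})]$ with ordered points in $[x_1^+,(x_1+L)^-]$ share one sign. They do not all vanish, so by continuity this sign is independent of $x_1$ and $x_2$.

Take $x_1<y_1<\dots<y_N<x_1+L$, and move the row $l_2$ in Eq. (5) to its place among the fermions. The sign of this permutation cancels the signs from replacing $G$ by $\hat G$. Next insert

$$-2\gamma l_1=\hat G(x_1^+)-\hat G((x_1+L)^-),\qquad2\gamma l_2=\hat G(x_2^-)+\hat G(x_2^+).$$

The minus sign in front of $\hat G((x_1+L)^-)$ disappears when that row is moved past the other $N+1$ rows. Thus $-4\gamma^2\Psi_*$ is a sum of four ordered determinants. We may therefore choose the basis so that $\Psi_*\ge0$ on the ordered sector. By Eq. (7), $\chi\le0$ there.

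**The boson contact.** At $x_1=x_2=0$, the jump of $G_F$ is $4\gamma F'(0)$, a multiple of the first row of $\chi_1$. Modulo that row,

$$\int_{y_j}^{y_{j+1}}G_{F'}\,dz=G_F(y_{j+1})-G_F(y_j),\qquad y_{N+1}=y_1+L .$$

For even $N$, this antiperiodic difference operation has determinant $2$. Replacing $F$ by $F'$ in all rows of $\chi$ multiplies it by $\det(\partial|_{\mathcal V})$. Integrating over the fermion coordinates gives

$$2\chi_1(y)=\Big(\prod_{k\in\mathcal S,\,k>0}k^2\Big)\int_{y_j<z_j<y_{j+1}}\chi(z)\,d^Nz\le0. \tag{19}$$

Equation (7) now shows that $(\partial_2-\partial_1)\Psi_*\le\gamma\Psi_*$ at every contact configuration.

Finally, insert the positive ground state $\Psi$ into Eq. (8):

$$(E_2-E_*)\langle\Psi,\Psi_*\rangle\ge(g_{BB}-\gamma)\int_{x_1=x_2}\Psi\,\Psi_* .$$

Since $\langle\Psi,\Psi_*\rangle>0$, we have $E_2\ge E_*$ whenever $g_{BB}\ge\gamma$. Together with $E_b\ge0$, this proves Result 2. ∎

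## IV. WEAK IMPURITY-MEDIUM COUPLING

We prove Result 3 by completing a square in the impurity kinetic energy, in the spirit of the Lieb-Yamazaki polaron bound [13]. Set $k_F=1$ and let $|\gamma|$ be small. Constants $C$ are independent of $\gamma$, $r$, $g_{BB}$ and $L$, provided $L$ is large enough for the given $\gamma$. We write $\psi(f)$ for the annihilator of a fermion in the orbital $f$, and $d\Gamma$ for second quantization.

### A. Completing the square

At fixed boson positions, $\Psi_*$ is a Slater determinant of norm $\sqrt\rho$. Its orbitals span $\{G_F:\ l_1F=l_2F=0\}$. Let $\Pi$ be the projector onto this space. We need two vectors for each boson:

- $\eta_i\in\mathrm{ran}\,\Pi$, defined by $\langle\eta_i,G\rangle=G(x_i)$ for $G\in\mathrm{ran}\,\Pi$.
- $w_i=G_{b_i}$, where $b_i\in\mathcal V$ obeys $l_jb_i=\delta_{ij}$ and is $B$-orthogonal to $\ker l_1\cap\ker l_2$. By Eq. (9), $w_i\perp\mathrm{ran}\,\Pi$.

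Differentiating the constraints $l_jF=0$ and using $l_iF'=G_F(x_i)$ gives

$$\partial_i\Pi=-|w_i\rangle\langle\eta_i|-|\eta_i\rangle\langle w_i| .$$

Hence $\partial_i\Psi_*=a_i\Psi_*$, with the Hermitian operators

$$a_i=\lambda_i+A_i+A_i^\dagger,\qquad A_i=-\psi^\dagger(\eta_i)\psi(w_i),\qquad\lambda_2=-\lambda_1=\frac{\rho'}{2\rho}. \tag{20}$$

Appendix B shows that

$$\|\eta_i\|\le C,\qquad\|w_i\|\le C|\gamma|,\qquad|1-\rho|+|\rho'|\le C\gamma^2. \tag{21}$$

Regard the true ground state $\Psi$ as a fermionic state depending on $x_1,x_2$. Its norm $u(r)$ is normalized by $\int_0^Lu^2dr=1$. Write $\langle O\rangle=\langle\Psi,O\Psi\rangle$ at fixed boson positions, and let $D_i=(\partial_i-a_i)\Psi$. Then

$$\|\partial_i\Psi\|^2=\|D_i\|^2+\partial_i\langle a_i\rangle-\langle(\partial_ia_i)+a_i^2\rangle .$$

On integrating over $r$, the two endpoints contribute equally by exchange symmetry. This gives

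$$E_2-E_*=\int_0^L\Big[\tfrac12\sum_i\|D_i\|^2+\langle R\rangle\Big]dr+g_{BB}u(0)^2-\langle a_2-a_1\rangle_{r=0}, \tag{22}$$

where

$$R=d\Gamma(h)-E_*-\tfrac12\sum_i\big[(\partial_ia_i)+a_i^2\big],\qquad h=-\tfrac12\partial_y^2+g\sum_i\delta(y-x_i).$$

Because $w_i$ jumps at $x_i$, the derivative $\partial_ia_i$ contains a delta function. It is read as a quadratic form on $H^1$, like $h$.

The Schrödinger equation for $\Psi_*$ says that $R\Psi_*=0$. The only two-body terms in $R$ are the squares $(A_i+A_i^\dagger)^2$. They are bounded by $\|w_i\|^2\|\eta_i\|^2$, with equality on $\Psi_*$. Replacing them by these numbers gives

$$R\ge\tilde R=d\Gamma(\tilde h)+\text{const},\qquad\tilde h=h-\sum_i\big(\tfrac12\partial_i^2\Pi+\lambda_i\partial_i\Pi\big),$$

and still $\tilde R\Psi_*=0$. It follows that $\tilde h$ is block diagonal with respect to $\Pi$, and that the constant is $-\mathrm{tr}\,\Pi\tilde h$. Differentiating $\Pi^2=\Pi$ twice identifies the blocks:

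$$\tilde h=\begin{cases}h+\sum_i\|w_i\|^2\,|\eta_i\rangle\langle\eta_i|&\text{on }\mathrm{ran}\,\Pi,\\[2pt] h-\sum_i\|\eta_i\|^2\,|w_i\rangle\langle w_i|&\text{on }\ker\Pi.\end{cases} \tag{23}$$

The following one-body statement is proved in Appendix B.

**Lemma.** Let $\tau=e^{-c/|\gamma|}$ with $c$ a small constant. There are a number $\mu$ and a vector $\omega(r)\in\ker\Pi$ such that:

1. The forms $\mu-\tilde h$ on $\mathrm{ran}\,\Pi$ and $\tilde h-\mu-|\gamma|^{-1}\sum_i|w_i\rangle\langle w_i|-|\gamma|\,|\omega\rangle\langle\omega|$ on $\ker\Pi$ are bounded below by $-2\tau$. Each has at most five negative eigenvalues.
2. At fixed center of mass, $\|\omega\|\le C$ and $\|\omega(r)-\omega(0)\|\le C|\gamma|$ for $r\le1$.
3. At $r=0$, the difference $w_2-w_1$ equals $\omega$ times a number of size $O(\gamma^2)$.

The operator $\tilde R$ is the sum of the hole energies $\mu-\tilde h$ and the particle energies $\tilde h-\mu$. By the Pauli principle, each negative level contributes at most once. The Lemma therefore implies

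$$\langle R\rangle\ge W-C\tau u^2,\qquad W=|\gamma|^{-1}\sum_i\|\psi(w_i)\Psi\|^2+|\gamma|\,\|\psi(\omega)\Psi\|^2. \tag{24}$$

### B. Reduction to the relative motion

Let $D=(D_2-D_1)/2$ and $Q=\int_0^L(\|D\|^2+W)\,dr$. The integral in Eq. (22) is at least $Q-C\tau$.

Since $\partial_r=(\partial_2-\partial_1)/2$ at fixed center of mass,

$$uu'=\langle\Psi,D\rangle+\frac{\rho'}{2\rho}u^2+\langle A_2-A_1\rangle .$$

Equations (21) and (24) give $|\langle A_i\rangle|\le C|\gamma|^{1/2}uW^{1/2}$. With $\varphi=u/\sqrt\rho$, the Cauchy-Schwarz inequality yields

$$\int_0^L\rho\,\varphi'^2dr\le(1+C|\gamma|)\,Q. \tag{25}$$

It remains to control the boundary term. At $r=0$ we have $\eta_1=\eta_2$ and $\lambda_2-\lambda_1=g_L$. Part 3 of the Lemma gives

$$\big|\langle a_2-a_1\rangle_{r=0}-g_Lu(0)^2\big|\le C\gamma^2u(0)\,t,\qquad t=\|\psi(\omega(0))\Psi(0)\| .$$

From $\|\partial_r\Psi\|\le\|D\|+C|\gamma|u$ we obtain, for $r\le1$,

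$$\|\Psi(r)-\Psi(0)\|\le C\big[Q^{1/2}+|\gamma|u(0)\big].$$

Part 2 of the Lemma then implies

$$t\le\|\psi(\omega(r))\Psi(r)\|+C\big[Q^{1/2}+|\gamma|u(0)\big].$$

Averaging over $0<r<1$ gives $t\le C[|\gamma|^{-1/2}Q^{1/2}+|\gamma|u(0)]$. Consequently,

$$\langle a_2-a_1\rangle_{r=0}\le\big(g_L+C|\gamma|^{5/2}\big)u(0)^2+|\gamma|^{1/2}Q. \tag{26}$$

Put $\nu=(g_L+C|\gamma|^{5/2}-g_{BB})_+$. Combining Eqs. (21), (22), (25) and (26),

$$E_2-E_*\ge\big(1-C|\gamma|^{1/2}\big)\|\varphi'\|^2-\nu\,\varphi(0)^2-C\tau,\qquad\|\varphi\|^2\le1+C\gamma^2 .$$

On the ring, $\varphi(0)^2\le\|\varphi\|\|\varphi'\|+\|\varphi\|^2/L$. Minimizing over $\|\varphi'\|$ gives

$$E_2-E_*\ge-\tfrac14\big(1+C|\gamma|^{1/2}\big)\nu^2-C\nu/L-C\tau .$$

Letting $L\to\infty$ and restoring $k_F$ proves Result 3. ∎

## V. CONCLUSIONS

We have turned the competition between induced and direct interactions, observed numerically in Ref. [1], into rigorous bounds for a macroscopic Fermi sea. The medium binds two impurities against any direct repulsion below the explicit value $g_*$. For repulsive impurity-medium coupling, the threshold lies between $g_*$ and $g/2$, and this interval closes at strong coupling. At weak coupling, the leading binding energy is determined exactly and is the same for both signs.

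The results concern the ground state of the uniform, mass-balanced gas. They do not fix the threshold at intermediate coupling or at strong attraction. At weak coupling, Eq. (15) leaves open an exponentially shallow bound state above $g_*[1+o(1)]$; Result 2 excludes it only for $g_{BB}\ge g/2>0$. Closing these gaps, and extending the bounds to traps and unequal masses, are natural next steps.

## APPENDIX A: ZEROS OF $\Delta$ AND THE THERMODYNAMIC LIMIT

**Zeros.** A zero with $\mathrm{Im}\,k=q>0$ must satisfy

$$e^{Lq}=1-\frac{4\gamma q}{|\gamma-ik|^2}.$$

This is impossible for $\gamma>0$. For $\gamma<0$ it forces $|\gamma-ik|^2\le4|\gamma|/L$. Rouché's theorem then gives exactly two such zeros. They are simple and obey $\gamma-ik\simeq\pm2i\gamma e^{-|\gamma|L/2}$. Their negatives complete the quartet. On the real axis $Z$ is increasing for large $L$.

**Energy.** The positive zeros in $\mathcal S$ obey $kL=2\pi n+4\arctan(\gamma/k)$. The half-integer $n$ runs up to $(N-1)/2$, starting from $-\frac12$ for $\gamma>0$ and from $\frac32$ for $\gamma<0$. In the free sea it starts from $\frac12$. The extra or missing level has vanishing energy as $L\to\infty$. The shifts of the other levels contribute $\frac4\pi\int_0^{k_F}k\arctan(\gamma/k)\,dk$, and the complex quartet contributes $-2\gamma^2$. This proves Eq. (6).

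**Sums.** Choose $k_+$ with $Z(k_+)\in2\pi\mathbb Z$ so that $\pm k_+$ separate $\mathcal S$ from the other zeros. Then $k_+\to k_F$. At a zero, $\Delta'=-i(\gamma-ik)^2Z'$. For $f$ analytic in the rectangle $|\mathrm{Re}\,k|\le k_+$, $|\mathrm{Im}\,k|\le k_F+|\gamma|$, the residue theorem gives

$$\sum_{k\in\mathcal S}\frac{f(k)e^{ikr}}{(\gamma-ik)^2Z'(k)}=-\frac1{2\pi}\oint\frac{f(k)e^{ikr}}{\Delta(k)}\,dk. \tag{A1}$$

On the horizontal sides, one term of $\Delta$ dominates. On the vertical sides, write $\Delta=(\gamma-ik)^2(1+e^{iZ})$. There $e^{iZ}$ has positive real part near the real axis, and exponentially large or small modulus farther away. Hence

$$|e^{ikr}/\Delta(k)|\le C/k_F^2\quad\text{on the contour, for }0\le r\le L. \tag{A2}$$

As $L\to\infty$, $1/\Delta$ tends to $(\gamma-ik)^{-2}$ above the real axis and to zero below it. At fixed $r$, Eq. (A1) thus converges to

$$\frac1{2\pi}\int_{\mathcal C}\frac{f(k)e^{ikr}}{(\gamma-ik)^2}\,dk,$$

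where $\mathcal C$ runs from $-k_F$ to $k_F$ along the upper half of the rectangle. This limit vanishes as $r\to\infty$.

At $r=0$, the choice $f=1$ gives $S(0)\to k_F/[\pi(\gamma^2+k_F^2)]$. The choice $f=\gamma-ik$ gives $\gamma S_0\to\theta/\pi$, because the argument of $\gamma-ik$ decreases from $\theta$ to $-\theta$ along $\mathcal C$. This proves Eq. (12).

## APPENDIX B: ONE-BODY ESTIMATES

We use the conventions of Sec. IV and set $\mu=k_+^2/2$ and $\Lambda=\ln(1/\tau)=c/|\gamma|$.

**Matrix elements.** Let $T(k)$ be either $1$ or $\mu+\tau-k^2/2$, and regard it as an operator on $\mathcal V$. Let $\Gamma$ be the matrix of the inverse of the form $B(\cdot,T\cdot)$ on the four functionals $l_i$ and $l_i\partial$. Put $\Lambda_T=1$ or $\Lambda$, respectively, so that $\oint|dk/T|\le C\Lambda_T$.

Entries with $i\ne j$ have the form (A1) with $f=\pm(ik)^n/T$, $n\le2$. By Eq. (A2) they are $O(\Lambda_T)$. So is $\sum_{\mathcal S}1/(Z'T)$. The entry $\Gamma(l_i,l_i\partial)$ vanishes by parity. For the nonconstant $T$, use

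$$\frac1{T(k)}=\frac1{T(i\gamma)}\Big[1+\frac{\gamma^2+k^2}{2T(k)}\Big].$$

Together with $S_0=1/(2\gamma)+O(1)$, this gives in both cases

$$\Gamma(l_i,l_i)=\frac1{2\gamma T(i\gamma)}+O(\Lambda_T),\qquad\Gamma(l_i\partial,l_i\partial)=\sum_{\mathcal S}\frac1{Z'T}-\gamma^2\Gamma(l_i,l_i)=O(\Lambda_T).$$

For small $c$, the block $\Gamma_{ll}$ is therefore definite with the sign of $\gamma$, and its inverse is $O(\gamma)$.

For $\gamma>0$, the form $B(\cdot,T\cdot)$ is positive. For $\gamma<0$ it has exactly two negative squares. Indeed, the real modes are positive, and the four complex modes span a nondegenerate space containing a two-dimensional neutral subspace.

In both cases the form is thus positive on $\ker l_1\cap\ker l_2$, which is the orthogonal complement of the vectors representing $l_1,l_2$. The squared norm of $l_i\partial$ on this subspace is a diagonal entry of the Schur complement of $\Gamma_{ll}$. It is $O(\Lambda_T+|\gamma|\Lambda_T^2)=O(\Lambda_T)$. Hence

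$$G_F(x_i)^2\le C\Lambda_T\,B(F,TF)\qquad\text{if }l_1F=l_2F=0. \tag{B1}$$

For $T=1$, these estimates give $\|\eta_i\|\le C$, $|S|+|S'|\le C$, and

$$B(b_i,b_j)=(K^{-1})_{ij}=2\gamma\delta_{ij}+O(\gamma^2),\qquad l_ib_j'=O(\gamma),\qquad B(b_i',b_j')=O(\gamma^2). \tag{B2}$$

Since $\|w_i\|^2=B(b_i,b_i)-2\gamma$, Eq. (21) follows.

**Holes.** For $G=G_F\in\mathrm{ran}\,\Pi$ we have $B(F',F')=\|G'\|^2+2\gamma\sum_iG(x_i)^2$. With the nonconstant $T$, Eq. (23) gives

$$\langle G,(\mu+\tau-\tilde h)G\rangle=B(F,TF)-\sum_i(\gamma+\|w_i\|^2)\,G(x_i)^2 .$$

This is nonnegative by Eq. (B1), since $|\gamma|\Lambda=c$ is small. Without $\tau$, the first term has at most two negative squares, and the second has rank at most two. This proves the hole part of the Lemma.

**Particles.** Extend $B$ as a Hermitian form to $L^2\oplus\mathbb C^2$, identifying $F$ with $(G_F,l_1F,l_2F)$. Differentiation extends to

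$$(G,\zeta_i)\mapsto\big(G',\ \tfrac12[G(x_i^+)+G(x_i^-)]\big),$$

acting on piecewise $H^1$ functions with jumps $2\gamma\zeta_i$. This operator is $B$-antisymmetric. Solving its first-order equation shows that it has compact resolvent, with eigenvectors $e_k$ at the zeros of $\Delta$.

The space $\mathcal V$ contains all negative squares of $B$. Its $B$-orthogonal complement is therefore an invariant Hilbert space. By the spectral theorem, the vectors $\hat e_k=e_k/\sqrt{B_k}$, $k\notin\mathcal S$, form an orthonormal basis of this complement.

For $G\in H^1\cap\ker\Pi$, expand $(G,0,0)=F+\sum_{k\notin\mathcal S}G_k\hat e_k$ with $F$ in the complexification of $\mathcal V$. With $\bar x=(x_1+x_2)/2$, define five functionals of $G$:

$$\xi_i=\sum_kG_k\,l_i\hat e_k,\qquad\xi_i'=\sum_kik\,G_k\,l_i\hat e_k,\qquad\xi_0=\sum_kG_k\,\hat e_k(\bar x).$$

Let $|\xi|^2$ be the sum of their squared moduli. Orthogonality to $\mathrm{ran}\,\Pi$ and the vanishing of the last two components of $(G,0,0)$ imply $F=-\sum_i\xi_ib_i$. By Eq. (B2),

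$$G(x_i)=\xi_i'+O(\gamma)|\xi|,\qquad\langle w_i,G\rangle=-\sum_j(K^{-1})_{ij}\xi_j=O(\gamma)|\xi| .$$

Also $\|G\|^2=\sum_k|G_k|^2+O(\gamma)(|\xi_1|^2+|\xi_2|^2)$. Since $|l_i\hat e_k|^2\le C/(Lk^2)$, this gives $\sum_k|G_k|^2\le2\|G\|^2$.

Define $\omega$ by $\langle\omega,G\rangle=\xi_0$, and put $\epsilon_k=k^2/2-\mu>0$. As for the holes, $\langle G,hG\rangle$ equals half the $B$-square of the derivative plus $\gamma\sum_i|G(x_i)|^2$. The particle form in the Lemma is therefore at least

$$\sum_{k\notin\mathcal S}\epsilon_k|G_k|^2-C|\gamma|\,|\xi|^2. \tag{B3}$$

The coefficients of all five functionals have squared modulus at most $C/L$. Moreover, $L^{-1}\sum_{k\notin\mathcal S}(\epsilon_k+\tau)^{-1}\le C\Lambda$. The Cauchy-Schwarz inequality gives

$$|\xi|^2\le C\Lambda\sum_{k\notin\mathcal S}(\epsilon_k+\tau)|G_k|^2 .$$

For small $c$, expression (B3) is thus at least $-2\tau\|G\|^2$. It is nonnegative when the five functionals vanish. This completes part 1.

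Finally, $\omega=G_{F_0}$ with $F_0(y)=\sum_{k\notin\mathcal S}e^{ik(y-\bar x)}/B_k$. Both $F_0$ and $F_0'$ are bounded by $C$, and $\|\omega\|\le C$ because $\sum_{k\notin\mathcal S}1/B_k\le C$. At fixed $\bar x$, the difference $\omega(r)-\omega(0)$ is supported between the bosons, where Eq. (4) shows that it is $O(\gamma)$. This proves part 2.

At $r=0$ we have $\xi_2-\xi_1=2\gamma\xi_0$. Therefore $w_2-w_1=-2\gamma\,\omega/(K_{11}-K_{12})$, and $K_{11}-K_{12}=1/(2\gamma)+O(1)$. This proves part 3. ∎
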